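# Wave turbulence in vibrating plates: the dissipation range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotropic kinetic equation of a thin plate is studied with a low-frequency forcing and a damping rate $\gamma(\omega)$ acting at every frequency. Every stationary spectrum is proved to decay exponentially, with a well-defined decay frequency $\omega_d$. Once this exponential is removed, the band-averaged spectrum lies between two fixed multiples of $\sqrt{\omega\gamma(\omega)}$, whatever the forcing. For regular solutions, which exist for all parameters, $\omega_d$ is determined up to constant factors at every damping strength. Its dependence on the injected power crosses over from algebraic to logarithmic as the damping increases. The proofs use the full collision integral, with no transparency window and no self-similar ansatz.

## Introduction

Wave turbulence theory describes weakly nonlinear waves through a kinetic equation, whose constant-flux solutions are the Kolmogorov–Zakharov spectra [1]. For a thin plate, the starting point is the von Kármán system. In reduced units it reads

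$$\partial_t^2\zeta=-\nabla^4\zeta+\mathcal L(\chi,\zeta),\qquad \nabla^4\chi=-\tfrac12\mathcal L(\zeta,\zeta),$$

with $\mathcal L(f,g)=f_{xx}g_{yy}+f_{yy}g_{xx}-2f_{xy}g_{xy}$, so that linear waves obey $\omega=k^2$. Düring, Josserand and Rica [2] derived the kinetic equation. For an energy flux $\epsilon$ they found the velocity spectrum $P\propto\epsilon^{1/3}\ln^{1/3}(\omega_c/\omega)$. Measured spectra are steeper [3].

Humbert *et al.* [4] traced this difference to damping. They measured $\gamma=\alpha\omega^{0.6}$ and saw the spectrum steepen as $\alpha$ was raised. Inserting an assumed form $P\propto\epsilon^\lambda(\omega/\omega_c)^{-\beta}$ into the energy budget, they obtained

$$\omega_c\propto(\epsilon^{1-\lambda}/\alpha)^{1/1.6},\tag{1}$$

with fitted values of $\lambda$ between $0.33$ and $0.57$. They left open how to include such a damping in the theory.

Simulations confirmed the role of damping [5]. A nonlinear diffusion model later gave (1) with $\lambda=1/3$, and its analogue for other power laws [6]. That model is postulated, however, and its master curve differs markedly from the measured one. Measured spectra end in an exponential tail [5,7]. For free decay with $\gamma\propto\omega$, a self-similarity argument suggests the form $\omega e^{-\omega/\omega_d}$ [5].

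Tails made of a power times an exponential have been obtained heuristically for a hydrodynamic closure [8] and for three-wave turbulence [9]. Exponential tails have been proved for coagulation profiles [10], where clusters only merge. Recent rigorous studies of four-wave cascades treat the Schrödinger kinetic equation near its Kolmogorov–Zakharov solution [11].

The aim of this paper is to derive the damped spectrum from the kinetic equation of the plate itself. The outcome is

$$P(\omega)\asymp\sqrt{\omega\gamma(\omega)}\;e^{-\omega/\omega_d}\tag{2}$$

at high frequency, in the sense of band averages, together with the value of $\omega_d$.

## Kinetic equation

Let $n(\omega)$ be the wave action of an isotropic field. The velocity spectrum is proportional to $P=\omega n$. A resonant quartet is described by four signed frequencies with $x_1+x_2+x_3+x_4=0$. For wave vectors with $k_i^2=|x_i|$, put

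$$V_{12}=\frac{(\mathbf k_1\times\mathbf k_2)^2(\mathbf k_3\times\mathbf k_4)^2}{|\mathbf k_1+\mathbf k_2|^4},\qquad W=\frac{\big\langle (V_{12}+V_{13}+V_{14})^2\,\delta(\sum\mathbf k_i)\big\rangle}{|x_1x_2x_3x_4|}.$$

Here $V_{13}$ and $V_{14}$ correspond to the other two pairings, and the brackets average over the four directions. The kernel $W$ is symmetric and homogeneous of degree $-1$.

Set $N(x)=n(|x|)$ and $u(x)=\operatorname{sgn}(x)/N(x)$. Absorbing a constant into $n$, and adding a source $F$ and the damping, the equation of [2] becomes, at $\omega=x_4>0$,

$$\partial_tn=\iint W\,N_1N_2N_3N_4\,(u_1+u_2+u_3+u_4)\,dx_1dx_2+F-\gamma n .$$

For a test function $\varphi$, extended as an odd function, its stationary weak form is

$$\int\gamma\varphi\,dn=\int\varphi\,dF+Q(\varphi),\tag{3}$$

$$Q(\varphi)=\frac12\int W\operatorname{sgn}(x_4)\sum_{i=1}^4\varphi(x_i)\;dN(x_1)\,dN(x_2)\,dN(x_3).$$

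We call the first three waves *occupied* and write $\omega_1\le\omega_2\le\omega_3$ for their moduli. The fourth wave always contributes $+\varphi(|x_4|)$.

The damping $\gamma$ is continuous, positive and nondecreasing, and $\gamma/\omega^\eta$ is nonincreasing for some $\eta\ge0$. This covers the power law of [4] and the affine law of [5]. The source is a nonnegative measure on $(0,\omega_0]$ with power $\epsilon=\int\omega\,dF\in(0,\infty)$. At least half of this power is injected in $[\omega_0/2,\omega_0]$, a condition used only for the logarithmic law below.

A *stationary spectrum* is a nonnegative measure $n$ on $(0,\infty)$ such that

$$M=\int\omega^{1/8}dn<\infty,\qquad\int\gamma\omega\,dn<\infty,$$

and (3) holds for all Lipschitz $\varphi$ with $\varphi(0)=0$ and $\varphi'(\omega)=\varphi'(0)+O(\omega)$. Lemma 1 below shows that $Q(\varphi)$ then converges absolutely. The choice $\varphi=\omega$ gives the energy budget $\int\gamma\omega\,dn=\epsilon$.

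A stationary spectrum is called *regular* if it is of one of three kinds:

- **Smooth:** $P$ is positive and continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $P'=O(\omega^{\nu-1})$ at $0$ for some $\nu>0$.
- **Line:** $n$ is carried by the odd multiples of some $\delta>0$ and is positive on each. This is the harmonic structure produced by a sinusoidal forcing.
- **Limit:** $n$ is a limit of the finite systems of lines constructed at the end of the proof.

Define the amplitude $S$ and the frequency $\omega_*$ by

$$S(\omega)=\sqrt{\omega\gamma(\omega)},\qquad S(\omega_*)^3=\epsilon .$$

Let $\Omega=\max(\omega_0,\omega_*)$. Equation (3) keeps its form when $\omega$, $P$ and $\epsilon$ are measured in units of $\Omega$, $S(\Omega)$ and $S(\Omega)^3$. All proofs use these units, in which

$$\gamma(1)=1,\qquad\epsilon\le1,\qquad\operatorname{supp}F\subset(0,1].$$

The constant $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\eta$.

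## Estimates

Order the four moduli of a quartet as $a\le b\le c\le d$. Either $d=a+b+c$, a $3\leftrightarrow1$ process, or $a+d=b+c$, a $2\leftrightarrow2$ process. In both cases $d\le3c$ and

$$\Delta:=d-c=\min_{i<j}|x_i+x_j|\le2b .$$

The two highest waves form a pair with signed sum $\pm\Delta$, and so do the two lowest. Quartets with $\Delta=0$ have $\sum\varphi(x_i)=0$ and are omitted.

### The kernel

**Lemma 1.** *For $\Delta>0$, $W$ is continuous and*

$$W\lesssim a\,b^{-5/4}c^{-1/4}\Delta^{-1/2},\qquad \Delta W\lesssim a\,b^{-3/4}c^{-1/4}\lesssim(\omega_1\omega_2)^{1/8}\omega_3^{-1/4}.\tag{4}$$

*If the four frequencies lie within a fixed ratio of $R$, then $RW$ is bounded below by a positive constant depending on that ratio.*

*Proof.* The squared sum in $W$ is between one and three times $V_{12}^2+V_{13}^2+V_{14}^2$. The vector $\mathbf q=\mathbf k_1+\mathbf k_2$ has density $1/(2\pi^2|\mathbf k_1\times\mathbf k_2|)$, so

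$$\Big\langle V_{12}^2\,\delta\big(\textstyle\sum\mathbf k_i\big)\Big\rangle=\frac1{4\pi^3}\int\frac{|\mathbf k_1\times\mathbf k_2|^3\,|\mathbf k_3\times\mathbf k_4|^3}{q^8}\,d(q^2).\tag{5}$$

The range $[q_-,q_+]$ consists of those $q$ for which both triangles $(k_1,k_2,q)$ and $(k_3,k_4,q)$ exist. Since $|\mathbf k_1\times\mathbf k_2|\le q\min(k_1,k_2)$, each pairing contributes at most $C(ac)^{3/2}\ln(q_+/q_-)$.

The triangle containing the lowest wave gives

$$\ln(q_+/q_-)\le2\operatorname{artanh}\sqrt{a/b}\le2\sqrt{a/(b-a)} .$$

This proves the first bound whenever $b-a\ge\Delta/3$. The remaining case is $3\leftrightarrow1$ with $a>b/2$. There $q_-\ge\sqrt d-\sqrt c\ge b/(3\sqrt c)$ and $q_+\le4\sqrt c$. The logarithm is then $\lesssim(c/b)^{1/4}$, and the bound follows because $a\asymp b\asymp\Delta$. The other two inequalities follow from $\Delta\le2b$, $a\le\omega_1$, $b\le\omega_2$ and $\omega_3\le3c$.

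For $\Delta>0$, $q_-$ is positive in each pairing. Inserting the bounded factor $(\sum V_{1j})^2/\sum V_{1j}^2$ into (5) gives continuity by dominated convergence.

Finally, $\sqrt d<\sqrt a+\sqrt b+\sqrt c$, so (5) is positive for the pairing of the two lowest waves. It is lower semicontinuous by Fatou's lemma. Compactness and homogeneity give the lower bound. ∎

### Merging of three waves

Write $y_s(I)=\int_Ie^{s\omega}dn$. The next estimate iterates the gain term, as in lower bounds for the Boltzmann equation [12].

**Lemma 2.** *Let $s\ge0$, $I=[l,r]\subset[R,2R]$ and $\kappa=\min(1,R/4)$. For odd $j$, put*

$$I_j=[\,j(l-\kappa)+\kappa,\ j(r+\kappa)-\kappa\,]\subset[3jR/4,\,9jR/4].$$

*Then*

$$y_s(I_j)\ge\Gamma S(jR)\left[\frac{y_s(I)}{\Gamma S(R)}\right]^j,\tag{6}$$

*where $\Gamma^2=C\big(1+B/(R^{1/4}\gamma(R))\big)$ and $B=(s+1/\kappa)e^{s\kappa}M^2$.*

*Proof.* Let $J$ be an interval whose $2\kappa$-neighbourhood $J^+$ lies in $[\rho/4,3\rho]$. Take $\varphi=e^{s\omega}\psi$, where $\psi=1$ on $J$ and decreases linearly to zero over a distance $\kappa$.

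For $\Delta>\kappa$, keep the positive term $\varphi(|x_4|)$ and use $W\le\Delta W/\kappa$ in the other three.

For $\Delta\le\kappa$, split the quartet into its two pairs with sum $\pm\Delta$. Each pair contains an occupied wave $\omega_i$, and its contribution to $\sum\varphi$ is at most

$$\Delta\,(s+1/\kappa)\,e^{s\kappa}e^{s\omega_i}\,\mathbf 1_{J^+}(\omega_i)$$

in modulus. By (4), $\Delta W\lesssim\omega_i^{-1/4}(\omega_k\omega_m)^{1/8}$ for any ordering $i,k,m$ of the occupied waves. Thus (3) gives, for any $\kappa\le1$,

$$\int\varphi\,dF+\int_{\Delta>\kappa}W\varphi(|x_4|)\,dN\,dN\,dN\lesssim\big(\gamma(\rho)+B\rho^{-1/4}\big)\,y_s(J^+).\tag{7}$$

Every odd $j\ge3$ is a sum of three odd integers $j_1,j_2,j_3\ge j/7$. Choose $J=I_{j_1}+I_{j_2}+I_{j_3}$ and $\rho=jR$, so that $J^+=I_j$. Keep only the mergers of three waves taken from these three intervals. They have $\Delta>\kappa$ and $W\gtrsim1/\rho$, and the exponential weights multiply exactly.

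With $w_j=y_s(I_j)/S(jR)$, inequality (7) becomes $w_{j_1}w_{j_2}w_{j_3}\le\Gamma^2w_j$. Induction gives $w_j/\Gamma\ge(w_1/\Gamma)^j$. ∎

### Exponential moments

The opposite estimate uses truncated exponential moments and a continuity argument, a method also borrowed from the kinetic theory of gases [13]. For $s\ge0$ and $\Lambda>0$, let $g=e^{s\min(\omega,\Lambda)}$ and

$$Z=\int\gamma\omega g\,dn,\qquad X=\int_{\omega>1}\omega^{3/4}g\,dn,\qquad Y=\int_{\omega>1}\omega^{-3/8}g\,dn .$$

For fixed $\Lambda$, $Z$ is finite and continuous in $s$, and equals $\epsilon$ at $s=0$.

**Lemma 3.** *With $A=(1+s)e^s(1+M)$, and uniformly in $\Lambda$,*

$$Z\le\epsilon e^s+Cs\,(e^sM+Z)^3,\tag{8}$$

$$Z\lesssim(A+X)(A+Y)^2.\tag{9}$$

*Proof.* Take $\varphi=\omega g$ in (3). The source term is at most $\epsilon e^s$. Because $\sum x_i=0$ and $0\le\varphi'-1\le2s\omega g$, the pairing of the quartet gives

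$$\Big|\sum\varphi(x_i)\Big|\le4d\,g(d)\min(s\Delta,1).$$

Moreover $d\le\omega_1+\omega_2+\omega_3$, so $g(d)\le g(\omega_1)g(\omega_2)g(\omega_3)$. By (4), the integrand of $Q$ is bounded by

$$Cs\,(\omega_1\omega_2)^{1/8}\omega_3^{3/4}\,g(d).$$

Both $\int\omega^{1/8}g\,dn$ and $\int\omega^{3/4}g\,dn$ are at most $e^sM+Z$, which proves (8).

For (9), distinguish three cases.

1. The highest wave is occupied, or $\omega_2\le1$. Then $g(d)\le e^{2s}g(\omega_3)$, and the contribution is $\lesssim se^{2s}M^2(e^sM+X)$.

2. The occupied waves are $a,b,c$, with $b>1$, in a $2\leftrightarrow2$ process. Then $g(d)\le g(b)g(c)$, and the integrand is $\lesssim s\,a\,b^{-3/4}c^{3/4}g(b)g(c)$. Since $\int\omega\,dn\le M+1$, the contribution is $\lesssim s(1+M)XY$.

3. The occupied waves are $a,b,c$, with $b>1$, in a $3\leftrightarrow1$ process. Then $\Delta\ge b$, and the integrand is $\lesssim a\,b^{-7/4}c^{3/4}g(a)g(b)g(c)$. Now $ab^{-7/4}\le b^{-3/8}\min(a^{1/8},a^{-3/8})$, so the contribution is $\lesssim(e^sM+Y)XY$.

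Adding the three contributions gives (9). ∎

For $s$ small enough, (8) excludes the value $Z=4$. By continuity in $s$, and then letting $\Lambda\to\infty$,

$$\int\gamma\omega\,e^{s_1\omega}dn\le4\tag{10}$$

for some $s_1>0$ that depends only on $\eta$ and on an upper bound for $M$.

### Entropy production

To locate the cut-off, $M$ must be bounded independently of the parameters.

**Lemma 4.** *Smooth spectra and line spectra satisfy $\int\omega^{1/16}dn\lesssim1$. In particular $M\lesssim1$.*

*Proof.* Let $\mu$ be Lebesgue measure in the smooth case. In the line case, let $\mu$ give mass $2\delta$ to each odd multiple of $\delta$; note that $\delta\le1$. In this proof $N$ denotes the density with respect to $\mu$, and $u=\operatorname{sgn}/N$. Symmetrization gives

$$Q(\varphi)=\frac18\int W\,N_1N_2N_3N_4\Big(\sum u_i\Big)\Big(\sum\varphi(x_i)\Big)\,d\mu^3 .$$

Let $D$ be the entropy production of the quartets with all $|x_i|\le1$:

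$$D=\int_{|x_i|\le1}W\,N_1N_2N_3N_4\Big(\sum u_i\Big)^2d\mu^3 .$$

*Upper bound on $D$.* Let $\theta$ be even, equal to $1$ on $[0,1]$, zero beyond $2$, and linear in between. Take $\varphi=\theta^2u$. In the smooth case this choice is justified by making $\varphi$ linear on $[0,r]$ and letting $r\to0$. The integrand is dominated by $C\Delta W\min(1,d^\nu)$, which is integrable by (4).

Equation (3) gives $Q(\varphi)\le\int_{\omega>0}\gamma\theta^2d\mu\lesssim1$. Now use the identity

$$\Big(\sum u_i\Big)\Big(\sum\theta_i^2u_i\Big)=\Big(\sum\theta_iu_i\Big)^2+\sum_{i<j}(\theta_i-\theta_j)^2u_iu_j ,$$

an analogue of the localization formula for Schrödinger operators [14]. It yields

$$D\lesssim1+\int W(\theta_3-\theta_4)^2\,dN(x_1)\,dN(x_2)\,d\mu(x_3).$$

By symmetry we may assume $|x_3|\le2$. The integrand vanishes unless $d>1$, so that $c>1/3$. Also $|\theta_3-\theta_4|\le\min(1,|x_1+x_2|)$.

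If $|x_1|,|x_2|<1/3$, these are the two lowest waves, and the integrand is at most $\Delta W\lesssim|x_1x_2|^{1/8}$. Otherwise (4) gives $W\lesssim a^{1/8}\Delta^{-7/8}\lesssim|x_1x_2|^{1/8}\Delta^{-7/8}$. When $\Delta=|x_1+x_2|$, the singularity is cancelled by $(\theta_3-\theta_4)^2$. When $\Delta=|x_1+x_3|$ or $|x_2+x_3|$, it is integrable in $x_3$, uniformly in $\delta$. Hence

$$D\lesssim1+M^2.\tag{11}$$

*Comparison of two bands.* We claim that for every even integer $L$ and every $R\le1/(8L)$,

$$\tau:=n([R,2R))\le1000\,n([LR,8LR))+C_L\sqrt D.\tag{12}$$

Assume $\tau>0$, so that $\mu([R,2R))\le5R$, and put $H=10R/\tau$. The part $E$ of $[R,2R)$ where $u\le H$ has $n(E)\ge\tau/2$.

Fix $p,p'\in E$, and let $\sigma=p+p'$ and $J=[\sigma/4,3\sigma/4]$. In both the smooth and the line case, $\mu(J)\ge\sigma/3$. For $x\in J$, write $\xi_j=x+j\sigma$. Call $x$ *good* if

$$u(x)\le4H\quad\text{and}\quad u(\xi_{j+1})\le(1+1/L)\big(u(\xi_j)+2H\big)\quad\text{for }0\le j<L.$$

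If the first condition fails, consider the quartet $(p,p',-x,x-\sigma)$. With $u_+=u(x)+u(\sigma-x)$, we have $|\sum u_i|\ge u_+/2$ and $u(x)u(\sigma-x)\le u_+^2/4$. Therefore

$$N_1N_2N_3N_4\Big(\sum u_i\Big)^2\ge N(p)N(p').$$

If the second condition fails at step $j$, consider $(p,p',\xi_j,-\xi_{j+1})$. Then $|\sum u_i|\ge u(\xi_{j+1})/(L+1)$ and $u(\xi_j)\le u(\xi_{j+1})$. The same quantity is then at least $N(p)N(p')/(L+1)^2$.

All these quartets lie below frequency $1$ and have $W\ge1/(C_LR)$. Thus

$$\iint_{E\times E}\mu\{x\in J\text{ not good}\}\,dn(p)\,dn(p')\le C_LRD .$$

So either $\tau\le C_L\sqrt D$, or some pair $(p,p')$ has a good set of measure at least $\sigma/6\ge R/3$.

In the latter case, every good $x$ satisfies $u(\xi_j)\le6eLH$ for $j\le L$. The translates of the good set by $j\sigma$, for $L/2\le j\le L$, are disjoint and lie in $[LR,8LR)$. Their total action is at least

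$$\frac L2\cdot\frac R3\cdot\frac1{6eLH}=\frac{\tau}{360e}\ge\frac\tau{1000}.$$

This proves (12). The factor $1000$ does not depend on $L$.

*Summation.* Let $M'=\sum R^{1/16}n([R,2R))$, summed over powers of two. It is finite for the spectra considered, and $M\lesssim1+M'$. Take $L$ to be a power of two and sum (12) over $R\le r\le1/(8L)$. The terms with $R>r$ are bounded by the energy budget. With (11),

$$M'\le3000L^{-1/16}M'+C_Lr^{1/16}(1+M')+r^{-1-\eta}.$$

Choosing first $L$ large and then $r$ small gives $M'\lesssim1$. ∎

## Results

The theorem is stated in the original units.

**Theorem.** *There are constants $C$ and $K$, depending only on $\eta$, with the following properties.*

*(i) For every stationary spectrum, the limit*

$$\frac1{\omega_d}=-\lim_{R\to\infty}\frac1R\ln\int_R^\infty P\,d\omega\tag{13}$$

*exists and is finite and positive. For all $R$ above some $R_0$,*

$$\frac{R\,S(R)}C\le\int_{R/K}^Re^{\omega/\omega_d}P\,d\omega\le\int_0^Re^{\omega/\omega_d}P\,d\omega\le C\,R\,S(R).\tag{14}$$

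*(ii) Regular spectra exist for every $F$ and $\gamma$. Each of them satisfies*

$$\omega_d\asymp\begin{cases}\omega_*,&\omega_*\ge\omega_0,\\[4pt] \dfrac{\omega_0}{1+\ln\big(S(\omega_0)^3/\epsilon\big)},&\omega_*\le\omega_0.\end{cases}\tag{15}$$

*When $\omega_*\ge\omega_0$, one can take $R_0=C\omega_*$, and*

$$\int P\,d\omega\asymp\epsilon^{1/3}\omega_*,\qquad\omega_c:=\frac{\int\omega P\,d\omega}{\int P\,d\omega}\asymp\omega_* .\tag{16}$$

*Proof.* Return to the reduced units, and let

$$s_*=\sup\Big\{s:\int_{\omega>1}e^{s\omega}dn<\infty\Big\}.$$

By (10), $s_*>0$.

**The decay rate.** For $s<s_*$, $n(I_j)=O(e^{-3sjR/4})$ as $j\to\infty$. Comparing with (6) at zero weight gives

$$s_*\le\frac4{3R}\ln\frac{\Gamma S(R)}{n([R,2R])}.\tag{17}$$

Since $n\ne0$, $s_*$ is finite.

Let $s>s_*$. There are arbitrarily large $l$ with $n([l,l+1])\ge e^{-sl}$. Apply (6) at zero weight to this interval, with $R=l$. Since $I_j\subset[j(l-1),\infty)$, the upper limit of $-R^{-1}\ln\int_R^\infty P\,d\omega$ is at most

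$$\frac{sl+\ln(\Gamma S(l))}{l-1}.$$

This tends to $s$ as $l\to\infty$. The lower limit is at least $s_*$ by the definition of $s_*$. Hence (13) holds with $\omega_d=1/s_*$.

**Upper bound in (14).** Apply (6) with $s=s_*$ and $I=[R,2R]$. For

$$R\ge R_1:=\max\big(4,\ [(s_*+1)e^{s_*}M^2]^4\big),$$

we have $\Gamma\lesssim1$. By the definition of $s_*$, $y_{s_*}(I_j)$ grows more slowly than any exponential of $j$. The bracket in (6) therefore cannot exceed $1$, and

$$y_{s_*}([R,2R])\lesssim S(R)\qquad(R\ge R_1).\tag{18}$$

Summing over octaves gives the upper bound. The frequencies below $R_1$ contribute at most $e^{s_*R_1}(M+1)$, which is absorbed for large $R$.

**Lower bound in (14).** The idea is that a spectrum too small up to $R$ would have an exponential moment of order above $s_*$. Fix $R\ge1$, evaluate $A$ at $s_*+1$, and put

$$v=\frac{R^{3/8}}{S(R)}\Big(A+\int_1^R\omega^{-3/8}e^{s_*\omega}dn\Big),\qquad z=\frac Z{S(R)^3}.$$

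For $0\le s\le s_*+1/R$, we have $g\le e\cdot e^{s_*\omega}$ below $R$. Above $R$, the monotonicity of $\gamma$ bounds the integrands of $X$ and $Y$ by multiples of that of $Z$. This gives

$$A+Y\le R^{-3/8}S(R)(ev+z),\qquad A+X\le R^{3/4}S(R)(ev+z).$$

By (9), $z\le C_1(v+z)^3$, with $C_1\ge1$ depending only on $\eta$.

Suppose that $v<v_0:=(8C_1)^{-1/2}$. At $s=0$ we have $z\le S(R)^{-3}\le v^3<v$. The value $z=v$ is excluded, because it would require $v\le8C_1v^3$. By continuity, $z<v$ up to $s=s_*+1/R$, for every $\Lambda$. Letting $\Lambda\to\infty$ contradicts the definition of $s_*$. Therefore

$$A+\int_1^R\omega^{-3/8}e^{s_*\omega}dn\ge v_0R^{-3/8}S(R).\tag{19}$$

The function $R^{-3/8}S(R)$ grows at least as fast as $R^{1/8}$. By (18), the part of the integral below $R/K$ is at most

$$e^{s_*R_1}+CK^{-1/8}R^{-3/8}S(R).$$

Fix $K$ so that $CK^{-1/8}\le v_0/3$, and take $R$ so large that $A+e^{s_*R_1}$ is below one third of the right side of (19). The band $[R/K,R]$ then carries at least the remaining third. Multiplying by $(R/K)^{11/8}$ proves the lower bound.

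The threshold $R_0$ depends only on $\eta$ and on upper bounds for $M$ and $s_*$.

**The cut-off frequency.** For a regular spectrum, Lemma 4 gives $M\lesssim1$; limit spectra inherit this bound, as shown below. Then (10) gives $s_*\ge s_1\gtrsim1$.

Suppose $\omega_*\ge\omega_0$, so that $\epsilon=1$. The power dissipated below $r<1$ is at most $r^{7/8}M$. By (10), the power dissipated above $1/r$ is at most $4e^{-s_1/r}$. For a fixed small $r$, at least half of the power is thus dissipated in $[r,1/r]$.

Consequently some octave with $R\asymp1$ has $n([R,2R])\gtrsim1$, and (17) gives $s_*\lesssim1$. This proves the first line of (15), and also $R_0\lesssim1$. The same octave bounds the two integrals in (16) from below, while (10) and $M\lesssim1$ bound them from above.

Suppose now $\omega_*\le\omega_0=1$. Inequality (7), with $s=0$, $J=[1/2,1]$ and $\kappa=1/8$, gives $n([1/4,5/4])\gtrsim\epsilon$. Then (17) yields $s_*\lesssim1+\ln(1/\epsilon)$.

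For the converse, split $M$ at $r=\epsilon^{1/(2+2\eta)}$. Lemma 4 and the energy budget give

$$M\lesssim r^{1/16}+\epsilon r^{-1-\eta}\lesssim\epsilon^{2t},\qquad t=\frac1{64(1+\eta)}.$$

For $s\le t\ln(1/\epsilon)$, the value $Z=\epsilon^t$ in (8) would require

$$\epsilon^t\le\epsilon^{1-t}+C\epsilon^{3t}\ln(1/\epsilon),$$

which is false for small $\epsilon$. By continuity, $s_*\ge t\ln(1/\epsilon)$ for such $\epsilon$. Together with $s_*\gtrsim1$, this proves the second line of (15).

**Existence.** Approximate $F$ by sources on the odd multiples of $\delta$ in $(0,1]$, with power at most $1$ and with positive mass at $\delta$. Keep only the lines and quartets below some $\omega_{\max}\ge2$.

The kinetic equation is now a finite system of differential equations for the masses of the lines. It preserves nonnegativity, and its collisions conserve energy. The compact convex set

$$\Big\{n\ge0,\ \int\omega\,dn\le1/\gamma(\delta)\Big\}$$

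is thus forward invariant, and Brouwer's theorem provides a stationary point. Its first line is positive because of the source. Every other line is positive by induction, through the merger $(\delta,\delta,\omega)\to\omega+2\delta$.

Lemmas 3 and 4 apply to this system with unchanged constants, since they use lower bounds on $W$ only below frequency $1$. By Lemma 4 and (10), the measures $(\omega^{1/8}+\gamma\omega)n$ are bounded and tight on $(0,\infty)$. A subsequence converges as $\delta\to0$ and $\omega_{\max}\to\infty$.

By Lemma 1, the integrand of $Q$ divided by $(\omega_1\omega_2\omega_3)^{1/8}$ is bounded and continuous; it tends to zero as $\Delta\to0$ or $x_4\to0$. The discarded quartets have $\omega_3>\omega_{\max}/3$ and are negligible by tightness. Hence (3) passes to the limit, as does the bound of Lemma 4.

For a sinusoidal forcing, one can keep $\delta=\omega_0$ fixed and obtain a line spectrum. ∎

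## Discussion

Inequality (14) is the precise form of (2). The forcing enters the tail through $\omega_d$, while the level and the algebraic prefactor are set by the damping, up to constants. For the law measured in [4], the tail is

$$P\asymp\sqrt\alpha\;\omega^{0.8}e^{-\omega/\omega_d}.$$

The proof identifies the mechanism. Three waves of comparable frequency merge, and this gain balances the damping. A larger amplitude would make the compensated spectrum grow exponentially, by (6). A smaller one would make it decay exponentially, by (9). For $\gamma\propto\omega$ the prefactor is $\omega$, the same as that proposed for free decay in [5].

The frequency $\omega_c$ in (16) is the spectral centroid used in [4], there computed above the forcing frequency. For $\gamma=\alpha\omega^{0.6}$ and weak damping, the theorem gives

$$\omega_c\asymp\omega_d\asymp\epsilon^{5/12}\alpha^{-5/8}.$$

The exponent left free in (1) is therefore $\lambda=1/3$. This scaling was found in the model of [6], and it now follows from the kinetic equation. Under strong damping, $\omega_d$ varies only logarithmically with $\epsilon$, so no single power law describes the end of the spectrum at all damping strengths.

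The injected power can also be eliminated. For $\gamma=\alpha\omega^\eta$ and weak damping, (15) and (16) relate $\omega_d$ to the root mean square velocity of the plate:

$$\omega_d\asymp\alpha^{-1/(3+\eta)}\,v_{\rm rms}^{4/(3+\eta)}.$$

The exponent is $10/9$ for $\eta=0.6$, and the value measured on a similar plate is $1.1\pm0.1$ [7]. This agreement is only indicative, because those experiments have little separation between forcing and cut-off.

These statements concern the isotropic kinetic equation, whose validity for the von Kármán dynamics is assumed. The bounds hold for band averages, as they must if line spectra are to be included. The constants are not sharp, and convergence of the compensated spectrum to a constant is not proved. Neither uniqueness nor the existence of smooth solutions is claimed.

## Conclusion

Damping at all scales has been treated within the kinetic theory of plates, without approximating the collision integral. Every stationary spectrum ends in a tail $\sqrt{\omega\gamma(\omega)}\,e^{-\omega/\omega_d}$, in band average and up to constants. For regular spectra, the decay frequency is fixed by $(\omega\gamma)^{3/2}\asymp\epsilon$ when the damping is weak, and depends logarithmically on $\epsilon$ when it is strong. The prefactor could be tested on plates whose damping has been measured independently.
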